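\documentclass[11pt]{scrartcl}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{block}{Building Block}
\newtheorem*{subroutine}{Subroutine}

\newcommand{\tO}{\tilde O}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\algBuild}{\textnormal{\textsc{Build}}}
\newcommand{\algSplit}{\textnormal{\textsc{Split}}}
\newcommand{\algMatch}{\textnormal{\textsc{FairMatch}}}
\newcommand{\algCut}{\textnormal{\textsc{CutPlayer}}}

\title{A Short Construction of Hierarchical Congestion Approximators in Near-Linear Time}
\author{Claude}
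\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical congestion approximator is a laminar family of cuts from which
one can read off, approximately, the congestion needed to route any
single-commodity demand. Henzinger, M\"unk, and R\"acke, and independently
Agassy, Dorfman, and Kaplan, showed that approximation guarantee
$O(\log^2 n\log\log n)$ can be achieved in near-linear time.

We give a short proof of this theorem. The hierarchy is a nested sequence of
expander decompositions in which one parameter doubles from level to level.
Sets are only ever split, and the guarantee follows from one inequality, proved
by induction over the recursion. The splits come from an ordinary cut-matching
game, without deletions, whose analysis we include. The only algorithms we cite
are for approximate flows, fair cuts, and path decompositions.

The construction handles polynomially bounded capacities and parallelizes. With
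a recent cut player of Spalding-Jamieson in place of the classical one, the
guarantee for unweighted graphs improves to $O(\log^2 n)$.
\end{abstract}

\section{Introduction}

Every cut of a graph bounds from below the congestion needed to route a demand,
because the net demand of one side has to cross it. A \emph{congestion
approximator} is a small family of cuts such that, for every demand, the best of
these bounds is within a factor $\alpha$ of the truth. It is \emph{hierarchical}
if the family is laminar, and then it describes the cuts of the graph by a
single tree.

R\"acke~\cite{Rae02} proved that such trees exist with polylogarithmic $\alpha$.
Polynomial-time constructions followed~\cite{BKR03,HHR03}, and for
single-commodity flows R\"acke and Shah~\cite{RS14} reached
$O(\log^{1.5}n\log\log n)$. R\"acke, Shah, and T\"aubig~\cite{RST14} obtained
$O(\log^4 n)$ in almost-linear time, which Peng~\cite{Pen16} made near-linear.
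In 2025, Henzinger, M\"unk, and R\"acke~\cite{HMR25} and Agassy, Dorfman, and
Kaplan~\cite{ADK25b} independently improved the near-linear-time guarantee to
$O(\log^2n\log\log n)$. Vaughn~\cite{Vau26} has since modified these
constructions to reduce the logarithmic factors in the running time.

This paper gives a simpler proof of the main theorem of~\cite{HMR25}.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges, and positive
integer capacities of total $n^{O(1)}$. In time $\tO(m)$ one can compute a
laminar family of cuts that w.h.p.\ is a congestion approximator for
single-commodity flows with approximation guarantee $O(\log^2n\log\log n)$.
\end{theorem}

Theorem~1 of~\cite{HMR25} is the case of unit capacities with parallel edges;
that paper, too, takes $\log m=O(\log n)$. Its parallel result carries over.

\begin{theorem}\label{thm:parallel}
The algorithm of Theorem~\ref{thm:main} can be implemented with $\tO(m)$ work
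and $\polylog n$ span.
\end{theorem}

The proof uses the cut player only through its standard guarantee. We can
therefore substitute the one from a recent preprint of
Spalding-Jamieson~\cite{Spa26} and remove the factor $\log\log n$. The first two
theorems do not depend on that preprint.

\begin{theorem}\label{thm:better}
For unit capacities, the guarantee in Theorem~\ref{thm:main} can be improved to
$O(\log^2n)$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Guarantee} & \textbf{Commodities} & \textbf{Time} & \textbf{Reference}\\
\midrule
$O(\log^3n)$ & multi & existence only & \cite{Rae02}\\
$O(\log^2n\log\log n)$ & multi & polynomial & \cite{HHR03}\\
$O(\log^{1.5}n\log\log n)$ & single & polynomial & \cite{RS14}\\
$O(\log^4n)$ & multi & $\tO(m)$ & \cite{RST14,Pen16}\\
$O(\log^2n\log\log n)$ & single & $\tO(m)$ & \cite{HMR25,ADK25b,Vau26}, Theorem~\ref{thm:main}\\
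$O(\log^2n)$ & single & $\tO(m)$, unit capacities & Theorem~\ref{thm:better}, using \cite{Spa26}\\
\bottomrule
\end{tabular}
\caption{Selected constructions of hierarchical congestion approximators.}
\end{table}

\subsection{Further Related Work}

Several of our ingredients come from earlier work. The sparsity threshold that
depends on how much smaller a set is than its parent is due to Harrelson,
Hildrum, and Rao~\cite{HHR03}, and is the source of the factor $\log\log n$. Our
Property~\ref{p:border} in Section~\ref{sec:hierarchy} is a version, stated for
cuts, of the border routability of~\cite{HMR25}. The analyses
in~\cite{RS14,ADK25b} also argue about cuts instead of flows. Our clusters are
boundary-linked expanders in the sense of Goranci et al.~\cite{GRST21}, who
stack such decompositions from the bottom up. Other bottom-up constructions,
with weaker guarantees, appear in~\cite{LRW25,FLL25}.

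The cut-matching game is due to Khandekar, Rao, and Vazirani~\cite{KRV06}. Our
cut player is a weighted form of the matrix-exponential player of Orecchia et
al.~\cite{OSVV08}; see also~\cite{AK07}. Trimming was introduced by Saranurak
and Wang~\cite{SW19} and implemented with fair cuts in~\cite{LNPS23}. Completing
matchings with fake edges and removing their effect afterwards is a known
device~\cite{CGL20,CS20,SG24}. Vaughn~\cite{Vau26} likewise uses the mass lost
during a game as the supply of a trimming flow.

\section{Technical Overview}

\subsection{Basic Notation and Definitions}

\paragraph{Graphs.}
We may assume that $G=(V,E)$ is connected, has no loops, and has $n\ge2$. We
write $\capc(X,Y)$ for the total capacity between disjoint sets $X$ and $Y$, and
$\deg(v)$ for the capacity incident to $v$. For $S\subseteq C\subseteq V$ let
\[
  \delta_C(S)=\capc(S,C\setminus S),\qquad \delta(S)=\delta_V(S),
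\]
and let $m_C$ be the number of edges with an endpoint in $C$. For a function $x$
on the vertices, $x(S)=\sum_{v\in S}x(v)$. The notation $\tO$ and ``w.h.p.''
always refer to $n$, also when we work in a subgraph. Arithmetic operations have
unit cost.

\paragraph{Congestion approximators.}
A \emph{demand} is a function $d\colon V\to\mathbb R$ with $d(V)=0$. By the
max-flow min-cut theorem, $d$ can be routed with congestion $\alpha$ if and only
if $|d(S)|\le\alpha\delta(S)$ for all $S\subseteq V$. Hence a family $\cC$ has
\emph{approximation guarantee} $\alpha$ if every demand with
$|d(X)|\le\delta(X)$ for all $X\in\cC$ satisfies $|d(S)|\le\alpha\delta(S)$ for
all $S\subseteq V$.

\paragraph{Expansion.}
For vertex weights $\pi$, the graph $G[C]$ is \emph{$\pi$-expanding with quality
$\psi$} if $\delta_C(S)\ge\psi\min\{\pi(S),\pi(C\setminus S)\}$ for all
$S\subseteq C$.

\paragraph{Matchings.}
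Let $a,b\colon C\to\mathbb R_{\ge0}$. An \emph{$(a,b)$-matching} $M$ gives
weights $M(u,v)\ge0$ to the pairs in $C\times C$ such that
$\sum_vM(u,v)\le a(u)$ and $\sum_uM(u,v)\le b(v)$. It is \emph{perfect} if all
these inequalities are tight. We store only the pairs of nonzero weight, and
write $\delta_M(S)$ for the weight of the pairs with exactly one end in $S$. The
pair $(a,b)$ is a \emph{bisection} of $\pi$ if $a+b=\pi$ and $a(C)=b(C)$.

\subsection{Our Contribution}

\paragraph{Doubling instead of merging.}
The earlier top-down constructions ask for two things at once: clusters must
shrink geometrically, and each cluster must expand with respect to the edges
between its children. They find such children by repeatedly merging groups of
vertices. This is done by the fuse operations of~\cite{HMR25}, the merge phase
of~\cite{ADK25b}, and the grouping of~\cite{Vau26}. A second mechanism, bad
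child events or a refinement phase, then deals with the boundaries.

We do not ask clusters to shrink. Each level has a \emph{scale} $t$, and a
cluster $C$ of that level has to expand with respect to
\begin{equation}\label{eq:weight}
  \pi_{C,t}(v)=t\deg(v)+\capc(\{v\},V\setminus C),\qquad v\in C.
\end{equation}
The next level refines $C$ at scale $2t$, and the edges it cuts are charged to
$\pi_{C,2t}\le2\pi_{C,t}$. So $C$ already expands with respect to a weight that
pays for its children, whatever they turn out to be. After $O(\log n)$ doublings
we reach $t=1$, where the weight pays for cutting all edges. This resembles the
halving of diameters in tree embeddings of metrics~\cite{FRT03}. There is no
merging, and no level is ever revised.

\paragraph{A game without deletions.}
The constructions in~\cite{HMR25,ADK25b} rest on weighted versions of the
spectral cut player of~\cite{ADK23}, which must tolerate the deletion of
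vertices during the game. We never delete. If a round exposes only a small
sparse cut, then almost all weight is matched, and we complete the matching
arbitrarily. After the game, one fair cut removes the effect of the added pairs.

\section{Building Blocks}\label{sec:blocks}

We use two standard tools, both implemented in Section~\ref{sec:implementing}.
The first turns a single flow computation into a cut and a matching.

\begin{block}[$\algMatch(C,a,b,\eps)$]
The input consists of $C\subseteq V$, weights
$a,b\colon C\to\mathbb R_{\ge0}$ whose nonzero values lie in
$[n^{-O(1)},n^{O(1)}]$, and $\eps\in[1/\polylog n,1]$. In time $\tO(m_C)$ the
routine w.h.p.\ returns a partition $(X,Y)$ of $C$, where one part may be empty,
and an $(a,b)$-matching $M$ such that
\begin{enumerate}[label=(F\arabic*),nosep]
\item\label{f:X} $\capc(S,Y)+b(S)\le2a(S)+2\delta_X(S)$ for all $S\subseteq X$;
\item\label{f:Y} $\capc(S,X)+a(S)\le2b(S)+2\delta_Y(S)$ for all $S\subseteq Y$;
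\item\label{f:M} $M$ has total weight at least $(1-\eps)(a(Y)+b(X))$, and
$\delta_M(S)\le\delta_C(S)$ for all $S\subseteq C$.
\end{enumerate}
\end{block}

The second is the cut player. It does not look at the edges of $G$.

\begin{block}[$\algCut(C,\pi)$]
The input consists of $C\subseteq V$ with $|C|\ge2$ and positive weights $\pi$.
In each of $T=O(\log^2n)$ rounds the player names a bisection $(a,b)$ of $\pi$,
dividing at most one vertex between $a$ and $b$, and receives an arbitrary
perfect $(a,b)$-matching. For a fixed $\gamma=O(\log n)$ with $\gamma\ge1$, the
matchings $M_1,\dots,M_T$ w.h.p.\ satisfy
\begin{equation}\label{eq:game}
  \min\{\pi(S),\pi(C\setminus S)\}\le\frac\gamma T\sum_{j=1}^T\delta_{M_j}(S)
  \qquad\text{for all }S\subseteq C.
\end{equation}
The player's running time is near-linear in $|C|$ and the size of the matchings.
\end{block}

\section{Hierarchy Construction Algorithm}\label{sec:hierarchy}

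Let $\beta=1/(64\gamma)$ and $q=22\gamma$. The hierarchy is built from the
following subroutine, which we implement in Section~\ref{sec:split}.

\begin{subroutine}[$\algSplit(C,\pi,\phi)$]
The input consists of a nonempty set $C\subseteq V$, positive weights
$\pi\le n^{O(1)}$ that are multiples of a common unit $n^{-O(1)}$, and
$\phi\in[1/\polylog n,1]$. In time $\tO(m_C)$ the routine returns a partition
$(U,A)$ of $C$, where $U$ may be empty, labeled \emph{balanced} or
\emph{expanding}. W.h.p.,
\begin{enumerate}[nosep]
\item\label{p:small} $\pi(U)\le\pi(C)/2$;
\item\label{p:border} $\capc(S,A)\le\phi\pi(S)+2\delta_U(S)$ for all
$S\subseteq U$;
\item\label{p:label} if the label is \emph{balanced}, then
$\pi(U)\ge\beta\pi(C)$; if it is \emph{expanding}, then $G[A]$ is
$\pi'$-expanding with quality $\phi/q$, where $\pi'(v)=\pi(v)+\capc(\{v\},U)$.
\end{enumerate}
\end{subroutine}

We apply it to the weights~\eqref{eq:weight}. They satisfy
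\begin{equation}\label{eq:restrict}
  \pi_{X,t}(S)=\pi_{C,t}(S)+\capc(S,C\setminus X)
  \qquad\text{for }S\subseteq X\subseteq C,
\end{equation}
so for $\pi=\pi_{C,t}$ the weight $\pi'$ in Property~\ref{p:label} is
$\pi_{A,t}$.

\subsection{The Algorithm}

Let $L=\lceil\log_2\deg(V)\rceil$ and $H=2L$. The \emph{height} of a nonempty
set $C$ at scale $t$ is
\[
  h(C,t)=\log_{3/2}\frac{\pi_{C,t}(C)}t
        =\log_{3/2}\Big(\deg(C)+\frac{\delta(C)}t\Big)\ge0.
\]
For real $\ell\in[1,H+1]$ define
\[
  \phi(\ell)=\frac1{8\ell\ln(H+1)}\le\frac18,\qquad
  \lambda(\ell)=2-\frac{\ln\ell}{\ln(H+1)}\in[1,2].
\]
The function $\lambda$ is decreasing. Since $\ln(1+1/\ell)\ge1/(2\ell)$,
\begin{equation}\label{eq:lambda}
  \lambda(\ell')\le\lambda(\ell)-4\phi(\ell)
  \qquad\text{whenever }\ell'\ge\ell+1.
\end{equation}

We start with $\cC=\{V\}$ and call $\algBuild(V,2^{-L},h(V,2^{-L}))$. The third
argument remembers the height of the most recent cluster that contains the
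current set.

\medskip\noindent
\textbf{Algorithm} $\algBuild(C,t,r)$
\begin{enumerate}[nosep]
\item If $t=1$, add the singletons of $C$ to $\cC$ and return.
\item Let $\ell=1+r-h(C,t)$ and $(U,A)\gets\algSplit(C,\pi_{C,t},\phi(\ell))$.
\item If $U\ne\emptyset$, call $\algBuild(U,t,r)$.
\item If the label is \emph{balanced}, call $\algBuild(A,t,r)$. Otherwise add
$A$ to $\cC$ as a \emph{cluster of scale $t$} and call
$\algBuild(A,2t,h(A,t))$.
\end{enumerate}
\medskip

The family $\cC$ is laminar, since the recursive calls act on the parts of a
partition of $C$. From now on we assume that all calls to \algSplit{} succeed.

\begin{lemma}\label{lem:progress}
Every call has $h(C,t)\le r\le H$, and hence $\ell\in[1,H+1]$. Every split has
$h(A,t)\le h(C,t)$ and, if $U\ne\emptyset$, also $h(U,t)\le h(C,t)-1$. The
recursion has depth $O(\log^2n)$ and takes time $\tO(m)$.
\end{lemma}

\begin{proof}
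The first call has $r=\log_{3/2}\deg(V)\le H$. Consider a call that satisfies
the first assertion, and write $\pi=\pi_{C,t}$ and $\phi=\phi(\ell)$.
Property~\ref{p:border} with $S=U$ gives $\capc(U,A)\le\phi\pi(U)$. By
\eqref{eq:restrict} and Property~\ref{p:small},
\[
  \pi_{U,t}(U)\le(1+\phi)\pi(U)\le\tfrac23\pi(C),\qquad
  \pi_{A,t}(A)\le\pi(C)-(1-\phi)\pi(U).
\]
This proves the second assertion. As $h(A,2t)\le h(A,t)$, the recursive calls
again satisfy the first.

Along a branch of the recursion the height never increases. Each step either
doubles $t$ or lowers the height by $\Omega(\beta)$; for the call on $A$ after a
balanced split this follows from $\pi(U)\ge\beta\pi(C)$. The depth is therefore
$O(L+H/\beta)=O(\log^2n)$. Calls of the same depth have disjoint sets $C$, so
together they take time $\tO(m)$.
\end{proof}

\subsection{The Approximation Guarantee}

Fix a demand $d$ with $|d(X)|\le\delta(X)$ for all $X\in\cC$. Let
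$\kappa=40q\ln(H+1)$, so that $5q/\phi(\ell)=\kappa\ell$.

\begin{lemma}\label{lem:main}
For a call $\algBuild(C,t,r)$, let $\lambda=\lambda(1+r-h(C,t))$ and
$K=8h(C,t)+\kappa\,(r+\log_2\frac1t)$. Then
\[
  |d(S)|\le\lambda\,\pi_{C,t}(S)+K\,\delta_C(S)
  \qquad\text{for all }S\subseteq C.
\]
\end{lemma}

\begin{proof}
We use induction from the bottom of the recursion. If $t=1$, the singletons of
$C$ lie in $\cC$, so $|d(S)|\le\deg(S)\le\pi_{C,1}(S)$.

Let $t<1$, and note that $K\ge\kappa\ge2$. Write $\pi=\pi_{C,t}$ and
$\phi=\phi(\ell)$, and let $(U,A)$ be the split. We first show
\begin{align}
  |d(S)|&\le(\lambda-4\phi)\,\pi_{U,t}(S)+(K-8)\,\delta_U(S)
     &&\text{for }S\subseteq U,\label{eq:U}\\
  |d(S)|&\le\lambda\,\pi_{A,t}(S)+K\,\delta_A(S)
     &&\text{for }S\subseteq A.\label{eq:A}
\end{align}
Inequality~\eqref{eq:U} is trivial for $U=\emptyset$. Otherwise it follows from
the induction hypothesis and~\eqref{eq:lambda}, because $h(U,t)\le h(C,t)-1$. If
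the split is balanced, \eqref{eq:A} follows from the induction hypothesis and
$h(A,t)\le h(C,t)$.

\emph{The expanding case of~\eqref{eq:A}.}
Write $\pi'=\pi_{A,t}$, and let $K'$ be the value of $K$ for the call
$\algBuild(A,2t,h(A,t))$. Since $h(A,2t)\le h(A,t)\le h(C,t)$,
\[
  K-K'\ge\kappa\,(r-h(A,t)+1)\ge\kappa\ell=5q/\phi.
\]
As $\pi_{A,2t}\le2\pi'$, the induction hypothesis gives
$|d(S)|\le4\pi'(S)+K'\delta_A(S)$ for all $S\subseteq A$. If
$\pi'(S)\le\pi'(A\setminus S)$, then $\pi'(S)\le(q/\phi)\delta_A(S)$ by
Property~\ref{p:label}, and so $|d(S)|\le K\delta_A(S)$. Otherwise
$\pi'(A\setminus S)\le(q/\phi)\delta_A(S)$. Because $A\in\cC$, we have
$|d(A)|\le\delta(A)\le\pi'(A)$, and therefore
\[
  |d(S)|\le|d(A)|+|d(A\setminus S)|
  \le\pi'(S)+5\pi'(A\setminus S)+K'\delta_A(S)
  \le\pi'(S)+K\delta_A(S).
\]
Since $\lambda\ge1$, this proves~\eqref{eq:A}.

\emph{Combining the two sides.}
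Let $S\subseteq C$, and put $S_U=S\cap U$ and $S_A=S\cap A$. We add
\eqref{eq:U} for $S_U$ and \eqref{eq:A} for $S_A$. By \eqref{eq:restrict} and
$\lambda\le2$,
\[
  |d(S)|\le\lambda\pi(S)-4\phi\pi(S_U)+(K-8)\delta_U(S_U)+K\delta_A(S_A)
          +2\capc(S_U,A)+2\capc(S_A,U).
\]
We have $\capc(S_A,U)\le\capc(S_U,A)+\capc(S_A,U\setminus S)$, and
Property~\ref{p:border} gives $4\capc(S_U,A)\le4\phi\pi(S_U)+8\delta_U(S_U)$.
Hence
\[
  |d(S)|\le\lambda\pi(S)+K\delta_U(S_U)+K\delta_A(S_A)+2\capc(S_A,U\setminus S).
\]
The last three terms count disjoint sets of edges between $S$ and
$C\setminus S$, so their sum is at most $K\delta_C(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:progress} and a union bound, w.h.p.\ all $\tO(n)$ calls to
\algSplit{} succeed and the algorithm finishes in time $\tO(m)$. Apply
Lemma~\ref{lem:main} to the first call. For $\emptyset\ne S\subsetneq V$ we have
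$\pi_{V,2^{-L}}(S)=2^{-L}\deg(S)\le1\le\delta(S)$, since $G$ is connected. Thus
$|d(S)|\le(2+K)\delta(S)$, where
\begin{equation}\label{eq:quality}
  K\le8H+\kappa(H+L)=O(\gamma\log n\log\log n).
\end{equation}
With $\gamma=O(\log n)$ this is $O(\log^2n\log\log n)$.
\end{proof}

\section{Partitioning a Cluster}\label{sec:split}

If $|C|=1$, then \algSplit{} returns $(\emptyset,C)$ with the label
\emph{expanding}. Otherwise it sets $\psi=\phi/(2\gamma)$ and proceeds as
follows.

\medskip\noindent
\textbf{Algorithm} $\algSplit(C,\pi,\phi)$
\begin{enumerate}
\item\label{s:game} Run $\algCut(C,\pi)$. In round $j$, given the bisection
$(a,b)$, compute
$(X,Y,M)\gets\algMatch(C,\frac\phi2a,\frac\phi2b,\beta)$.
\begin{enumerate}[nosep]
\item\label{s:balanced} If $\min\{\pi(X),\pi(Y)\}\ge\beta\pi(C)$, let $U$ be the
lighter of $X$ and $Y$, and return $(U,C\setminus U)$ with the label
\emph{balanced}.
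\item\label{s:fake} Otherwise let $a'$ and $b'$ be the parts of $a$ and $b$ that
the $(a,b)$-matching $\frac2\phi M$ leaves unmatched, and put $\rho_j=a'+b'$.
Add any perfect $(a',b')$-matching to $\frac2\phi M$, and give the result $M_j$
to the cut player.
\end{enumerate}
\item\label{s:trim} Let $\rho=\max\{\beta\pi,\frac1T\sum_j\rho_j\}$, taken at
each vertex. Let $(U,A)$ be the partition computed by
$\algMatch(C,\frac\phi2\rho,\frac\psi4\pi,1)$, and return it with the label
\emph{expanding}.
\end{enumerate}

In Step~\ref{s:fake} we have $a'(C)=b'(C)$. We can thus lay out $a'$ and $b'$
along the same interval and pair the pieces that overlap, which adds at most
$2|C|$ pairs. The term $\beta\pi$ in Step~\ref{s:trim} only keeps the inputs of
\algMatch{} in a polynomial range.

\begin{lemma}\label{lem:split}
This algorithm has the running time and the properties stated for \algSplit{}.
\end{lemma}

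\begin{proof}
There are at most $T+1$ calls to \algMatch{}, so the time is $\tO(m_C)$. Assume
that the building blocks succeed. If the algorithm returns in
Step~\ref{s:balanced}, then Properties~\ref{p:small} and~\ref{p:label} hold by
the choice of $U$. Property~\ref{p:border} follows from \ref{f:X} or \ref{f:Y},
because $a,b\le\pi$.

Suppose now that the game is completed. In each round one of $X$ and $Y$ has
weight below $\beta\pi(C)$, so $a(Y)+b(X)\ge(\frac12-\beta)\pi(C)$. By
\ref{f:M}, the matching $\frac2\phi M$ has weight at least
$(1-\beta)(\frac12-\beta)\pi(C)\ge\frac12(1-3\beta)\pi(C)$. Hence
$\rho_j(C)\le3\beta\pi(C)$, and
\begin{equation}\label{eq:rho}
  \rho\le\pi,\qquad\rho(C)\le4\beta\pi(C).
\end{equation}
The added pairs contribute at most $\rho_j(S)$ to $\delta_{M_j}(S)$, so
\ref{f:M} also gives $\delta_{M_j}(S)\le\frac2\phi\delta_C(S)+\rho_j(S)$.
Inserting this into~\eqref{eq:game} yields
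\begin{equation}\label{eq:certificate}
  \psi\min\{\pi(S),\pi(C\setminus S)\}\le\delta_C(S)+\tfrac\phi2\rho(S)
  \qquad\text{for all }S\subseteq C.
\end{equation}

For the partition of Step~\ref{s:trim}, \ref{f:X} and \ref{f:Y} read
\begin{align}
  \capc(S,A)+\tfrac\psi4\pi(S)&\le\phi\rho(S)+2\delta_U(S)
     &&\text{for }S\subseteq U,\label{eq:trimU}\\
  \capc(S,U)+\tfrac\phi2\rho(S)&\le\tfrac\psi2\pi(S)+2\delta_A(S)
     &&\text{for }S\subseteq A.\label{eq:trimA}
\end{align}
Property~\ref{p:border} follows from \eqref{eq:trimU} and $\rho\le\pi$. Taking
$S=U$ in \eqref{eq:trimU} and using \eqref{eq:rho} gives
$\pi(U)\le8\gamma\rho(C)\le32\gamma\beta\pi(C)=\pi(C)/2$, which is
Property~\ref{p:small}.

For Property~\ref{p:label}, consider a cut of $A$ and let $S$ be a side with
$\pi(S)\le\pi(A\setminus S)$. By \eqref{eq:certificate} and \eqref{eq:trimA},
\[
  \psi\pi(S)\le\delta_A(S)+\capc(S,U)+\tfrac\phi2\rho(S)
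  \le3\delta_A(S)+\tfrac\psi2\pi(S).
\]
So $\psi\pi(S)\le6\delta_A(S)$, and then \eqref{eq:trimA} gives
$\capc(S,U)\le5\delta_A(S)$. Since $\psi\le1$, we conclude that
$\pi'(S)\le(11/\psi)\delta_A(S)=(q/\phi)\delta_A(S)$.
\end{proof}

\section{Implementing the Building Blocks}\label{sec:implementing}

\subsection{Algorithm \algMatch{}}\label{sec:match}

We use the following known result, on which~\cite{HMR25,ADK25b} also rely.

\begin{theorem}[Fair cuts \cite{LNPS23,LL25}]\label{thm:fair}
Consider an undirected network with $k$ edges, capacities in
$[n^{-O(1)},n^{O(1)}]$, and terminals $\sigma,\tau$, and let
$\eps\in[1/\polylog n,1]$. In time $\tO(k)$ one can w.h.p.\ compute a
$(\sigma,\tau)$-cut and a feasible $(\sigma,\tau)$-flow that sends at least a
$1/(1+\eps)$ fraction of the capacity of every cut edge towards the side of
$\tau$.\footnote{The cited theorems take integer capacities, which we get by
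scaling and rounding down, and they return the cut. To obtain the flow, compute
the cut with parameter $\eps/3$ and put exactly a $1/(1+\eps/3)$ fraction of the
capacity on each cut edge. This extends to a feasible flow. So we can route the
demands that arise on the two sides with congestion
$1+\eps/3$~\cite{She13,Pen16}, and then scale down. The resulting pair can be
checked in linear time, so $O(\log n)$ attempts give failure probability
$n^{-c}$ even if $k$ is small.}
\end{theorem}

These algorithms internally use an earlier congestion approximator, for which
any polylogarithmic guarantee suffices~\cite{RST14,Pen16}. They do not depend on
Theorem~\ref{thm:main}.

To implement $\algMatch(C,a,b,\eps)$, add terminals $\sigma$ and $\tau$ to
$G[C]$. Join each $v\in C$ to $\sigma$ with capacity $a(v)$ and to $\tau$ with
capacity $b(v)$, omitting edges of capacity zero. Apply Theorem~\ref{thm:fair},
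and let $X\cup\{\sigma\}$ and $Y\cup\{\tau\}$ be the sides of the cut.

A set $S\subseteq X$ sends at least $\frac12(\capc(S,Y)+b(S))$ units of flow over
cut edges, and its other edges bring in at most $a(S)+\delta_X(S)$. This is
\ref{f:X}, and \ref{f:Y} is symmetric. The value of the flow is at least
$(a(Y)+b(X))/(1+\eps)$. Decompose the flow into cycles and simple paths, and let
$M(u,v)$ be the flow on the paths $\sigma,u,\dots,v,\tau$. With dynamic
trees~\cite{ST83} these pairs and their weights are found in time $\tO(m_C)$.
The path of a pair separated by $S$ uses an edge between $S$ and $C\setminus S$.
As the flow is feasible, \ref{f:M} follows.

\subsection{The Cut Player}

This is the usual matrix-exponential argument~\cite{OSVV08,AK07}, which we write
out for weights and fractional matchings. Let $T=\lceil c\ln^2n\rceil$ for a
large constant $c$. We work in the space
$Z=\{x\in\mathbb R^C:\sum_v\pi(v)x(v)=0\}$ with the inner product
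$\langle x,y\rangle=\sum_v\pi(v)x(v)y(v)$. Let $N_j$ be the self-adjoint
operator on $Z$ with
\[
  \langle x,N_jx\rangle=\sum_{u,v}M_j(u,v)\,(x(u)-x(v))^2 .
\]
It is the Laplacian of $M_j$ with row $v$ divided by $\pi(v)$. Since $a+b=\pi$,
we have $0\preceq N_j\preceq2I$. Put $W_j=\exp(-N_1-\dots-N_j)$, with $W_0=I$.

\paragraph{The strategy.}
Let $p$ be the Taylor polynomial of $e^{-z/2}$ of degree $10T$. On $[0,2T]$ its
error is at most $T^{10T}/(10T)!\le\frac14e^{-T}\le\frac14e^{-z/2}$. In round
$j$, draw a standard Gaussian vector $g\in Z$ and compute
$x=p(N_1+\dots+N_{j-1})g$ with $10T$ sparse matrix-vector products. Then $x$ is
a centered Gaussian vector whose covariance $\Gamma$ satisfies
$\frac12W_{j-1}\preceq\Gamma\preceq2W_{j-1}$. Sort $C$ by $x$. Let $a$ be the
first half of the weight $\pi$ in this order and $b$ the second half, dividing
one vertex if necessary.

\begin{lemma}
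This strategy w.h.p.\ satisfies~\eqref{eq:game} with $\gamma=O(\log n)$.
\end{lemma}

\begin{proof}
In round $j$ there is a number $\eta$ with $x(u)\le\eta\le x(v)$ whenever
$M_j(u,v)>0$. Hence, using $x\in Z$ in the last step,
\begin{equation}\label{eq:median}
  \langle x,N_jx\rangle\ge\sum_v\pi(v)(x(v)-\eta)^2\ge\|x\|^2 .
\end{equation}
Condition on the earlier rounds, and let $s_{uv}$ be the variance of
$x(u)-x(v)$. Every matching $M_j$ satisfies
$\sum_{u,v}M_j(u,v)s_{uv}=\Tr(\Gamma N_j)$. Call the round \emph{good} if
\[
  \|x\|^2\ge\tfrac12\Tr\Gamma\qquad\text{and}\qquad
  (x(u)-x(v))^2\le12s_{uv}\ln n\quad\text{for all }u,v.
\]
The first event has probability at least $1/12$ by the Paley--Zygmund
inequality, since $\mathbb E\|x\|^4\le3(\Tr\Gamma)^2$. The second fails with
probability at most $n^{-4}\le1/16$ by the Gaussian tail bound. So the round is
good with probability at least $1/48$. In a good round, \eqref{eq:median} gives
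\[
  \tfrac14\Tr W_{j-1}\le\|x\|^2\le12\ln n\cdot\Tr(\Gamma N_j)
  \le24\ln n\cdot\Tr(W_{j-1}N_j).
\]
The Golden--Thompson inequality and the bound $e^{-z}\le1-z/3$ on $[0,2]$ imply
\[
  \Tr W_j\le\Tr(W_{j-1}e^{-N_j})\le\Tr W_{j-1}-\tfrac13\Tr(W_{j-1}N_j).
\]
Thus the trace never grows, and a good round multiplies it by at most
$1-1/(288\ln n)$. By a Chernoff bound, w.h.p.\ at least $T/96$ rounds are good.
Then $\Tr W_T\le ne^{-\Omega(T/\log n)}$, which is $e^{-\Omega(T/\log n)}$ for
large $c$. So every eigenvalue of $\sum_jN_j$ is $\Omega(T/\log n)$.

Finally, for $S\subseteq C$ the vector $y=\mathbf 1_S-\pi(S)/\pi(C)\in Z$ has
$\langle y,N_jy\rangle=\delta_{M_j}(S)$ and
$\|y\|^2=\pi(S)\pi(C\setminus S)/\pi(C)\ge\frac12\min\{\pi(S),\pi(C\setminus S)\}$.
This gives~\eqref{eq:game}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The remaining two sections
contain the extensions.

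\section{Parallel Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
The recursion has polylogarithmic depth, and calls of the same depth are
independent. Apart from \algMatch{}, a call consists of polylogarithmically many
sorting steps, prefix sums, and sparse matrix-vector products.

For \algMatch{} we use two algorithms of Agarwal et al.~\cite{AKL24}, as is done
in~\cite{HMR25}. For $\eps=\Omega(1/\log n)$ both succeed w.h.p.\ with
near-linear work and polylogarithmic span. The first computes the cut and the
flow of Theorem~\ref{thm:fair} \cite[Theorem~9.3]{AKL24}. The second takes a
flow and lists the endpoints and weights of flow paths that carry a $1-\eps$
fraction of its value \cite[Theorem~8.1 and Lemma~8.2]{AKL24}. Running both with
$\eps/2$ in Section~\ref{sec:match} gives \ref{f:X}--\ref{f:M}.
\end{proof}

\section{An Improved Guarantee for Unit Capacities}

In the classical game on an even number $k$ of points, the cut player names a
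bisection of the points and receives a perfect matching across it. We use the
following result.

\begin{theorem}[{Spalding-Jamieson \cite[Theorem~1.3]{Spa26}}]\label{thm:spa}
There is a randomized cut player with near-linear work per round such that,
against every matching player and with probability at least $2/3$, the union of
the matchings has edge expansion $\Omega(\log k)$ after
$O(\log^2k/\log\log k)$ rounds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
By~\eqref{eq:quality} it suffices to achieve $\gamma=O(\log n/\log\log n)$ in
\algSplit{}, within the same total time.

\emph{The game.}
The weights $\pi=\pi_{C,t}$ are multiples of $t$. For a large even constant $c$,
divide them into $k=c\pi(C)/t$ points of weight $t/c$. Heights never increase,
so $c\le k\le c\deg(V)$. Play $\Theta(\log n)$ independent games of
Theorem~\ref{thm:spa} on these points, one after the other. A bisection of the
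points gives a bisection of $\pi$ in multiples of $t/c$, and a perfect matching
$M_j$ in multiples of $t/c$ gives a perfect matching of the points. W.h.p.\ at
least half of the games succeed. Then \eqref{eq:game} holds, with $T$ the total
number of rounds and $\gamma=O(\log k/\log\log k)=O(\log n/\log\log n)$.

To make the weights of $M_j$ multiples of $t/c$, let \algSplit{} first round
$2/\phi$ up to an integer, which at most doubles $q$. All capacities in the
network of Step~\ref{s:game} are then multiples of $\phi t/(2c)$. In near-linear
time a feasible flow can be rounded to such multiples without lowering its
value~\cite{KP15}. We do so before decomposing it into paths.

\emph{The number of points.}
We claim that the clusters of scale $t$ created under a call $\algBuild(C,t,r)$
with $t<1$ have total weight $\sum_X\pi_{X,t}(X)\le\lambda\pi(C)$, where
$\lambda=\lambda(\ell)$. Indeed, by induction,
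\eqref{eq:lambda}, and Lemma~\ref{lem:progress}, this total is at most
\[
  (\lambda-4\phi)\pi_{U,t}(U)+\lambda\pi_{A,t}(A)
  \le\lambda\pi(C)-4\phi\pi(U)+4\capc(U,A)\le\lambda\pi(C).
\]
The clusters of scale $t$ partition $V$. Let $B_t$ be the sum of their boundary
capacities, and let $B_t=0$ for $t=2^{-L-1}$. Summing the claim over the calls
that begin scale $t$ gives $t\deg(V)+B_t\le2(t\deg(V)+B_{t/2})$. That is,
$B_t/t\le\deg(V)+B_{t/2}/(t/2)$, and so $B_t/t\le L\deg(V)$.

The set $C$ of a call at scale $t$ is a union of clusters of scale $t$. Hence
the calls of any one scale and recursion depth have at most
$c(\deg(V)+B_t/t)=O(m\log n)$ points in total, and all games together take time
$\tO(m)$.
\end{proof}

\begin{thebibliography}{OSVV08}\small
\setlength{\itemsep}{0pt}

\bibitem[ADK23]{ADK23} D.~Agassy, D.~Dorfman, and H.~Kaplan. Expander
decomposition with fewer inter-cluster edges using a spectral cut player.
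\emph{ICALP}, 2023.

\bibitem[ADK25]{ADK25b} D.~Agassy, D.~Dorfman, and H.~Kaplan. Improved tree
sparsifiers in near-linear time. arXiv:2511.06574, 2025.

\bibitem[AK07]{AK07} S.~Arora and S.~Kale. A combinatorial, primal-dual approach
to semidefinite programs. \emph{STOC}, 2007.

\bibitem[AKL+24]{AKL24} A.~Agarwal, S.~Khanna, H.~Li, P.~Patil, C.~Wang,
N.~White, and P.~Zhong. Parallel approximate maximum flows in near-linear work
and polylogarithmic depth. \emph{SODA}, 2024.

\bibitem[BKR03]{BKR03} M.~Bienkowski, M.~Korzeniowski, and H.~R\"acke. A
practical algorithm for constructing oblivious routing schemes. \emph{SPAA},
2003.

\bibitem[CGL+20]{CGL20} J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and
T.~Saranurak. A deterministic algorithm for balanced cut with applications to
dynamic connectivity, flows, and beyond. \emph{FOCS}, 2020.

\bibitem[CS20]{CS20} Y.-J.~Chang and T.~Saranurak. Deterministic distributed
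expander decomposition and routing with applications in distributed
derandomization. \emph{FOCS}, 2020.

\bibitem[FLL25]{FLL25} H.~Fleischmann, G.~Z.~Li, and J.~Li. Faster weak expander
decompositions and approximate max flow. arXiv:2511.02943, 2025.

\bibitem[FRT03]{FRT03} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound
on approximating arbitrary metrics by tree metrics. \emph{STOC}, 2003.

\bibitem[GRST21]{GRST21} G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan. The
expander hierarchy and its applications to dynamic graph algorithms.
\emph{SODA}, 2021.

\bibitem[HHR03]{HHR03} C.~Harrelson, K.~Hildrum, and S.~Rao. A polynomial-time
tree decomposition to minimize congestion. \emph{SPAA}, 2003.

\bibitem[HMR25]{HMR25} M.~Henzinger, R.~M\"unk, and H.~R\"acke. An improved
quality hierarchical congestion approximator in near-linear time. arXiv
preprint, November 2025.

\bibitem[KP15]{KP15} D.~Kang and J.~Payor. Flow rounding. arXiv:1507.08139,
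2015.

\bibitem[KRV06]{KRV06} R.~Khandekar, S.~Rao, and U.~Vazirani. Graph partitioning
using single commodity flows. \emph{STOC}, 2006.

\bibitem[LL25]{LL25} J.~Li and O.~Li. A simple and fast algorithm for fair cuts.
\emph{IPCO}, 2025. arXiv:2411.19098.

\bibitem[LNPS23]{LNPS23} J.~Li, D.~Nanongkai, D.~Panigrahi, and T.~Saranurak.
Near-linear time approximations for cut problems via fair cuts. \emph{SODA},
2023.

\bibitem[LRW25]{LRW25} J.~Li, S.~Rao, and D.~Wang. Congestion-approximators from
the bottom up. \emph{SODA}, 2025.

\bibitem[OSVV08]{OSVV08} L.~Orecchia, L.~Schulman, U.~Vazirani, and N.~Vishnoi.
On partitioning graphs via single commodity flows. \emph{STOC}, 2008.

\bibitem[Pen16]{Pen16} R.~Peng. Approximate undirected maximum flows in
$O(m\polylog(n))$ time. \emph{SODA}, 2016.

\bibitem[R\"ac02]{Rae02} H.~R\"acke. Minimizing congestion in general networks.
\emph{FOCS}, 2002.

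\bibitem[RS14]{RS14} H.~R\"acke and C.~Shah. Improved guarantees for tree cut
sparsifiers. \emph{ESA}, 2014.

\bibitem[RST14]{RST14} H.~R\"acke, C.~Shah, and H.~T\"aubig. Computing cut-based
hierarchical decompositions in almost linear time. \emph{SODA}, 2014.

\bibitem[SG24]{SG24} A.~L.~Sulser and M.~Probst Gutenberg. Near-optimal
algorithm for directed expander decompositions. arXiv:2403.04542, 2024.

\bibitem[She13]{She13} J.~Sherman. Nearly maximum flows in nearly linear time.
\emph{FOCS}, 2013.

\bibitem[Spa26]{Spa26} J.~Spalding-Jamieson. Optimal average distortion for
non-expansive embeddings of Euclidean metrics into the line. arXiv:2610.41945,
2026.

\bibitem[ST83]{ST83} D.~Sleator and R.~Tarjan. A data structure for dynamic
trees. \emph{J.~Comput.\ Syst.\ Sci.}, 26(3), 1983.

\bibitem[SW19]{SW19} T.~Saranurak and D.~Wang. Expander decomposition and
pruning: faster, stronger, and simpler. \emph{SODA}, 2019.

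\bibitem[Vau26]{Vau26} T.~Vaughn. Cut-matching with attenuation: faster expander
decompositions and approximate max flow. arXiv:2611.36753, 2026.

\end{thebibliography}
\end{document}
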